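\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title{A Maximum Principle for Hypercube Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of Sellke's theorem that every near-maximizer of a mixed $p$-spin Hamiltonian on $[-1,1]^N$ is close to a corner. The proof applies Alexandrov's maximum principle on each face of the cube, and examines the Hessian only at one deterministic point at a time. It gives the same energy gap, improves the failure probability from $e^{-\Omega(N)}$ to $e^{-\Omega(N^2)}$, and also covers polytopes with $e^{o(N^2)}$ faces.
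\end{abstract}

\section{Introduction}

This paper is about the near-maximizers of a mixed $p$-spin glass on the solid cube $[-1,1]^N$. Fix a mixture $\xi(t)=\sum_{p\geq1}\gamma_p^2t^p$ whose coefficients $\gamma_p\geq 0$ decay exponentially, with $\gamma_p>0$ for some $p\geq2$. The Hamiltonian is
\[
H_N(x)=\sum_{p\geq 1}\frac{\gamma_p}{N^{(p+1)/2}}\sum_{i_1,\dots,i_p=1}^N g_{i_1,\dots,i_p}x_{i_1}\cdots x_{i_p},
\]
where the $g_{i_1,\dots,i_p}$ are independent standard Gaussians. We give $\mathbb R^N$ the inner product $\langle x,y\rangle=\frac1N\sum_i x_iy_i$ and the associated norm $|x|_2$. The cube then lies in the closed unit ball $\mathbb B_N$, and
\[
\mathbb E[H_N(x)H_N(y)]=\frac1N\,\xi(\langle x,y\rangle).
\]
Since $\xi$ has radius of convergence greater than $1$, the field $H_N$ is almost surely smooth near $\mathbb B_N$, and covariances of its derivatives are obtained by differentiating this formula.

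Gamarnik and Jagannath \cite[Conjecture 3.6]{GJ}, in their work on the limits of approximate message passing, conjectured that all near-maximizers of $H_N$ on $[-1,1]^N$ are close to $\{\pm1\}^N$. The squared distance from $x$ to the nearest corner is at most $1-|x|_2^2$, so it is enough to show that near-maximizers have norm close to $1$. Sellke \cite{Sel} proved this with an explicit energy gap. We give a simpler proof of his theorem, in the following slightly stronger form. The notation $\Omega(N^2)$ stands for a quantity that is at least $cN^2$ for all large $N$, where $c>0$ depends only on $\xi$ and on the parameters that have been fixed.

\begin{theorem}\label{thm:main}
Fix $\xi$ and $\eta>0$. With probability $1-e^{-\Omega(N^2)}$, every $x\in[-1,1]^N$ satisfies
\begin{equation}\label{eq:main}
H_N(x)+\int_{|x|_2^2}^1\sqrt{(1-t)\xi''(t)}\,dt<\max_{y\in[-1,1]^N}H_N(y)+\eta .
\end{equation}
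In particular, on this event, for every $\varepsilon\in(0,1]$ and $x\in[-1,1]^N$,
\[
H_N(x)\geq\max_{y\in[-1,1]^N}H_N(y)-\int_{1-\varepsilon}^1\sqrt{(1-t)\xi''(t)}\,dt+\eta
\qquad\text{implies}\qquad |x|_2^2\geq1-\varepsilon .
\]
\end{theorem}

The second assertion is \cite[Theorem 1]{Sel}, where the probability is $1-e^{-\Omega(N)}$. The proof there adapts Subag's Hessian ascent \cite{Sub}. It first bounds the top eigenvalue of the restricted Hessian from below at all points simultaneously. This takes the large deviation principle of Ben Arous and Guionnet \cite{BG}, uniform derivative estimates from \cite{BSZ}, a net, and eigenvalue interlacing to pass from the net to the cube. It then builds a path of small orthogonal steps and sums the Taylor gains along the path.

We use none of these steps. Let $u$ be, up to a small modification, the left side of \eqref{eq:main}. Alexandrov's maximum principle bounds the difference between the maxima of $u$ on a face and on its boundary by an \emph{integral} over the points where the Hessian of $u$ along the face is negative semidefinite. The mean of an integral can be computed point by point, so no uniform estimate is needed. At a fixed point of a large face, negative semidefiniteness forces the top eigenvalue of a GOE matrix to be noticeably below $2$. This has probability $e^{-\Omega(N^2)}$, as we check by one change of variables. Hence $u$ is nearly maximized on a small face, which gives \eqref{eq:main}. Section~\ref{sec:gen} obtains Sellke's extension to polytopes from the same lemmas. Unlike his argument, ours does not provide an ascent algorithm.

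Several of the ideas have earlier sources. The observation that the GOE edge on the free coordinates produces the integrand in \eqref{eq:main} is Sellke's, following \cite{Sub}. The maximum principle and its proof are classical \cite[Section 9.1]{GT}. Our integral resembles the Kac--Rice integral with which Auffinger, Ben Arous and \v Cern\'y \cite[Theorem 2.14]{ABC} exclude local optima beyond the threshold energy of a spherical model, also at speed $N^2$. For that speed in the large deviations of the spherical ground state energy, see \cite{HS}. Adding a deterministic correction to $H_N$ inside the cube is familiar from the TAP approach \cite{CPS,JSS}. Finally, the GOE tail bound is known up to constants from \cite{BG}, and our proof of it is a finite version of the change of variables behind the loop equations \cite{Joh}. What we add is the use of the maximum principle in place of both the uniform Hessian bound and the ascent.

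\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Write $\zeta=\sqrt{\xi''}$, a continuous nondecreasing function on $[0,1]$ with $\zeta(1)>0$. Gradients, orthonormal bases and volumes all refer to $\langle\cdot,\cdot\rangle$. For a subspace $W$, we write $\nabla^2u(x)|_W$ for the matrix of the form $(v,w)\mapsto\partial_v\partial_wu(x)$ in an orthonormal basis of $W$. The symbol $\preceq$ denotes the semidefinite order.

Let $F\subseteq\mathbb B_N$ be a convex polytope of dimension $k\geq1$, with tangent space $T$ and relative boundary $\partial F$. For $u$ smooth near $F$, set
\[
A(x)=\nabla^2u(x)|_T,\qquad
V_F(u)=\frac1{\omega_k}\int_F|\det A(x)|\,\mathbf 1\{A(x)\preceq0\}\,dx ,
\]
where $\omega_k$ is the volume of the $k$-dimensional unit ball. We begin with Alexandrov's maximum principle.

\begin{lemma}\label{lem:abp}
We have $\max_Fu\leq\max_{\partial F}u+2V_F(u)^{1/k}$.
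\end{lemma}

\begin{proof}
Let $D=\max_Fu-\max_{\partial F}u$, and take $h\in T$ with $|h|_2<D/2$. Then $|\langle h,x\rangle|<D/2$ on $F$, so $u-\langle h,\cdot\rangle$ attains its maximum over $F$ at a point $x\notin\partial F$. At this point the gradient of $u|_F$ equals $h$, and $A(x)\preceq0$. Thus the gradient of $u|_F$ maps $\{x\in F:A(x)\preceq0\}$ onto a set containing an open ball of radius $D/2$ in $T$. The volume of the image of a set under a smooth map is at most the integral of the absolute Jacobian, which here is $|\det A|$. Hence $(D/2)^k\leq V_F(u)$.
\end{proof}

Next we bound the lower tail of the GOE edge. A $GOE(n)$ matrix is a real symmetric $n\times n$ matrix with density $\rho(M)\propto e^{-\frac n4\tr M^2}$. Equivalently, its entries on and above the diagonal are independent centered Gaussians, of variance $2/n$ on the diagonal and $1/n$ above it.

\begin{lemma}\label{lem:goe}
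If $G\sim GOE(n)$ and $0<\alpha\leq1$, then $\mathbb P[G\preceq(2-2\alpha)I]\leq e^{-\alpha^6n^2/32}$.
\end{lemma}

\begin{proof}
Let $\mathcal E=\{M:M\preceq(2-2\alpha)I\}$, $z=2-\alpha$ and $\tau=\alpha^5/4$. For $M\in\mathcal E$ define
\[
R=(zI-M)^{-1},\qquad f(M)=M+\tau R .
\]
The map $f$ preserves eigenspaces and applies a strictly increasing function to the eigenvalues, so it is injective. Let $r_1,\dots,r_n\in(0,1/\alpha]$ be the eigenvalues of $R$, and let $m$ be their average. The derivative of $f$ at $M$ is $Y\mapsto Y+\tau RYR$, which in an eigenbasis of $R$ multiplies the $(i,j)$ entry by $1+\tau r_ir_j$. So the Jacobian is $J(M)=\prod_{i\leq j}(1+\tau r_ir_j)$. From $\log(1+s)\geq s-s^2/2$ for $s\geq0$, and from $MR=zR-I$, we get
\begin{align*}
\log J(M)&\geq\frac12\sum_{i,j=1}^n\log(1+\tau r_ir_j)\geq\frac{\tau n^2}2\Big(m^2-\frac{\tau}{2\alpha^4}\Big),\\
\log\frac{\rho(f(M))}{\rho(M)}&=-\frac n4\big(2\tau\tr(MR)+\tau^2\tr R^2\big)\geq\frac{\tau n^2}2\Big(1-zm-\frac{\tau}{2\alpha^4}\Big).
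\end{align*}
Since $m^2-zm+1\geq1-z^2/4\geq\alpha/2$, the two bounds add up to at least $\frac{\tau n^2}{2}\cdot\frac\alpha4=\alpha^6n^2/32$. Therefore
\[
1\geq\int_{f(\mathcal E)}\rho=\int_{\mathcal E}\rho(f(M))J(M)\,dM\geq e^{\alpha^6n^2/32}\,\mathbb P[G\in\mathcal E].\qedhere
\]
\end{proof}

The last lemma says that $V_F$ is tiny for the Hamiltonian plus a suitable radial term.

\begin{lemma}\label{lem:mean}
Fix $\delta>0$ and a polynomial $\phi$, and let
\begin{equation}\label{eq:u}
u(x)=H_N(x)+\int_{|x|_2^2}^1\phi(t)\,dt .
\end{equation}
Let $F\subseteq\mathbb B_N$ be a deterministic convex polytope of dimension $k\geq\delta N$ such that
\begin{equation}\label{eq:hyp}
\phi(|x|_2^2)\leq\zeta(|x|_2^2)\sqrt{k/N}-\delta\qquad\text{for all }x\in F .
\end{equation}
Then $\mathbb E\,V_F(u)\leq e^{-\Omega(N^2)}$, uniformly in $F$.
\end{lemma}

\begin{proof}
Fix $x\in F$ and write $q=|x|_2^2$ and $A=A(x)$. All estimates below are uniform in $x$ and $F$. We have
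\begin{align}
\partial_v\partial_wu(x)&=\partial_v\partial_wH_N(x)-2\phi(q)\langle v,w\rangle-4\phi'(q)\langle v,x\rangle\langle w,x\rangle,\label{eq:hess}\\
\mathbb E[\partial_v\partial_wH_N(x)\,H_N(y)]&=\frac1N\,\xi''(\langle x,y\rangle)\langle v,y\rangle\langle w,y\rangle.\label{eq:cov}
\end{align}
For $v,w\perp x$, differentiating \eqref{eq:cov} twice in $y$ at $y=x$ gives
\[
\mathbb E[\partial_v\partial_wH_N(x)\,\partial_{v'}\partial_{w'}H_N(x)]=\frac{\xi''(q)}N\big(\langle v,v'\rangle\langle w,w'\rangle+\langle v,w'\rangle\langle w,v'\rangle\big).
\]
Choose a subspace $W\subseteq T\cap x^\perp$ of dimension $n=k-1$. By the last display and \eqref{eq:hess}, the matrix $\nabla^2u(x)|_W$ has the law of $\sigma G-2\phi(q)I$, where $G\sim GOE(n)$ and $\sigma=\zeta(q)\sqrt{n/N}\leq\zeta(1)$. For large $N$, \eqref{eq:hyp} gives $\phi(q)\leq\sigma-\delta/2$. Hence
\[
\mathbb P[A\preceq0]\leq\mathbb P[\sigma G\preceq(2\sigma-\delta)I]\leq\mathbb P\big[G\preceq(2-\delta/\zeta(1))I\big]\leq e^{-\Omega(N^2)}
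\]
by Lemma~\ref{lem:goe}. (If $\sigma=0$, the second probability is zero.)

When $A\preceq0$, the AM--GM inequality gives $|\det A|\leq|X|^k$ with $X=\frac1k\tr A$. The variable $X$ is an average of Gaussians $\partial_v^2u(x)$ with $|v|_2=1$. These have bounded mean by \eqref{eq:hess}, and bounded variance by differentiating \eqref{eq:cov} twice in $y$. So $\mathbb EX^{2k}\leq(Ck)^k$ for a constant $C=C(\xi,\phi)$. By Cauchy--Schwarz,
\[
\mathbb E\big[|\det A|\,\mathbf 1\{A\preceq0\}\big]\leq(Ck)^{k/2}\,\mathbb P[A\preceq0]^{1/2}\leq e^{-\Omega(N^2)} .
\]
Now integrate over $x\in F$, noting that $\vol_k(F)\leq\omega_k$ because $F\subseteq\mathbb B_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\psi(t)=\zeta(t)\sqrt{1-t}$ and $\delta=\eta/(3+\zeta(1))$. By the Weierstrass theorem there is a polynomial $\phi$ with $\psi-2\delta\leq\phi\leq\psi-\delta$ on $[0,1]$. Define $u$ by \eqref{eq:u}.

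On a $k$-dimensional face of the cube, $N-k$ coordinates equal $\pm1$, so $1-|x|_2^2\leq k/N$. Thus \eqref{eq:hyp} holds on every face. There are $3^N$ faces, so by Lemma~\ref{lem:mean} and Markov's inequality, with probability $1-e^{-\Omega(N^2)}$,
\begin{equation}\label{eq:event}
V_F(u)\leq N^{-2N}\qquad\text{for all faces $F$ with }\dim F\geq\delta N .
\end{equation}
On this event, Lemma~\ref{lem:abp} shows that each such $F$ has a facet on which the maximum of $u$ is smaller by at most $2N^{-2}$. Starting from the whole cube and passing to such a facet at most $N$ times, we find a point $y$ in a face of dimension less than $\delta N$ with $u(y)\geq\max_{[-1,1]^N}u-2/N$. In particular $|y|_2^2\geq1-\delta$. So for every $x\in[-1,1]^N$,
\[
H_N(x)+\int_{|x|_2^2}^1\psi(t)\,dt\leq u(x)+2\delta\leq u(y)+2\delta+\frac2N\leq H_N(y)+\zeta(1)\delta+2\delta+\frac2N .
\]
For $N>2/\delta$ the right side is less than $H_N(y)+\eta$. This proves \eqref{eq:main}, and the second assertion follows because $\psi\geq0$.
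\end{proof}

\section{Extension to General Polytopes}\label{sec:gen}

The three lemmas were stated for arbitrary polytopes, and they also yield \cite[Theorem 2]{Sel}. The only further observation needed is that $V_F(u)$ does not change when an affine function is added to $u$.

Let $\mathcal P_N\subseteq\mathbb B_N$ be convex polytopes with $e^{o(N^2)}$ faces in total. Given $\varepsilon\in(0,1)$, let $K$ be the union of the faces of $\mathcal P_N$ of dimension at most $\varepsilon N$, and let $d(x)=\min_{y\in K}|x-y|_2$. When $\mathcal P_N$ is full-dimensional, each point of $K$ lies on at least $(1-\varepsilon)N$ facets, so it is an $\varepsilon$-corner in the terminology of \cite{Sel}.

\begin{theorem}\label{thm:poly}
Fix $\xi$, $\varepsilon\in(0,1)$ and $\eta>0$. With probability $1-e^{-\Omega(N^2)}$, every $x\in\mathcal P_N$ satisfies $|x|_2^2+d(x)^2\leq1$ and
\[
H_N(x)+\sqrt\varepsilon\int_{|x|_2^2}^{|x|_2^2+d(x)^2}\zeta(t)\,dt<\max_{y\in\mathcal P_N}H_N(y)+\eta .
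\]
\end{theorem}

In particular, if $H_N(x)\geq\max_{\mathcal P_N}H_N-\sqrt\varepsilon\int_{|x|_2^2}^{|x|_2^2+\varepsilon'}\zeta(t)\,dt+\eta$, then $d(x)^2\leq\varepsilon'$. This is the form stated in \cite{Sel}.

\begin{proof}
Let $\delta=\min(\varepsilon,\eta/3)$. Choose a polynomial $\phi$ with $\sqrt\varepsilon\,\zeta-2\delta\leq\phi\leq\sqrt\varepsilon\,\zeta-\delta$ on $[0,1]$, and define $u$ by \eqref{eq:u}. Then \eqref{eq:hyp} holds on all faces of dimension greater than $\varepsilon N$. By Lemma~\ref{lem:mean} and Markov's inequality, with probability $1-e^{-\Omega(N^2)}$ the bound in \eqref{eq:event} holds for all of these faces. On this event the descent through facets applies to $u+\ell$ for every affine function $\ell$, and gives
\[
\max_{\mathcal P_N}(u+\ell)\leq\max_K(u+\ell)+2/N .
\]
Put $Z(q)=\sqrt\varepsilon\int_0^q\zeta(t)\,dt$. The difference between $u(y)$ and $H_N(y)-Z(|y|_2^2)$ takes values in an interval of length $2\delta$. So for all $x\in\mathcal P_N$ and all affine $\ell$,
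\begin{equation}\label{eq:tilt}
H_N(x)-Z(|x|_2^2)+\ell(x)\leq\max_{y\in K}\big[H_N(y)-Z(|y|_2^2)+\ell(y)\big]+2\delta+2/N .
\end{equation}

Fix $x$ and set $s=|x|_2^2+d(x)^2$. Every $y\in K$ satisfies
\[
|y|_2^2=|x|_2^2+|y-x|_2^2+2\langle x,y-x\rangle\geq s+2\langle x,y-x\rangle .
\]
Since $x$ is a convex combination of vertices, some vertex $y$ has $\langle x,y-x\rangle\geq0$, and hence $s\leq1$. Take $\ell(y)=2Z'(s)\langle x,y-x\rangle$, so that $\ell(x)=0$. As $Z$ is convex and nondecreasing, for $y\in K$ we have
\[
Z(|y|_2^2)\geq Z(s)+Z'(s)(|y|_2^2-s)\geq Z(s)+\ell(y).
\]
Now \eqref{eq:tilt} gives $H_N(x)+Z(s)-Z(|x|_2^2)\leq\max_KH_N+2\delta+2/N$, which proves the theorem for $N>2/\delta$.
\end{proof}

\end{document}
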